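\documentclass[onecolumn,amsmath,amssymb,aps,prstab,notitlepage]{revtex4-1}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\m}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pt}{p_\theta}
\newcommand{\td}{\tilde\delta}
\newcommand{\step}[1]{\medskip\noindent(#1.)}

\begin{document}

\title{Twist and exact tune footprint of the McMillan lens\\
       with and without axial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the set of nonlinear tunes that a thin McMillan electron
lens produces, and we prove that these tunes never fold as functions of
the amplitudes. The results cover every stable regime of the axially
symmetric map, solved by Zolkin, Cathey and Nagaitsev. They also cover
the larger class of lattices with unequal beta functions at the lens and
a linearly stable closed orbit. In the first part, we express the tunes
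through the equilibrium charge on three intervals and reduce the detuning
matrix to a sum of three signed squares. In the second part, we show that
this matrix is nondegenerate on every regular torus, and that each family
of tori is mapped one-to-one onto an explicitly bounded footprint. With
axial symmetry, the curved boundary of the footprint is
$a\cos^2\pi\nu_r=2\cos^3 2\pi\nu_\theta$, and the detuning matrix is
indefinite at all amplitudes. Unequal beta functions create a family of
tori around the closed orbit on which the matrix is definite. This gives
stability for exponentially many turns under small analytic errors.
\end{abstract}

\maketitle

\section{Introduction}

An integrable lattice is attractive because it provides a large spread of
tunes while keeping the motion regular. Exact invariants, however, settle
only a part of the design problem. One also needs to know which pairs of
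tunes occur, since this determines the resonances that errors can excite.
One further needs to know whether the map from actions to tunes has
folds. On a fold the detuning matrix is singular, and the usual twist
hypothesis of Kolmogorov--Arnold--Moser (KAM) theory fails. Such questions
concern all amplitudes at once, and they are difficult even when the
tunes are known in closed form.

The McMillan map~\cite{mcmillan} is a natural place to ask them. Its
axially symmetric extension is due to McLachlan~\cite{mclachlan} and was
brought to accelerator physics by Danilov and
Perevedentsev~\cite{danilov}. Suris~\cite{suris} found an integrable
anisotropic extension, the discrete-time Garnier system. For the
symmetric map, the detuning was calculated in Ref.~\cite{cathey}, and the
tunes were extracted from the invariants in Ref.~\cite{mitchell}.

The most complete description is that of Zolkin, Cathey and
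Nagaitsev~\cite{ZCN}. They identified three regimes of stable motion and
obtained the actions and rotation numbers as elliptic integrals. They
described the dependence of tunes on actions with the help of limiting
cases and plotted curves, and gave separate bounds on the spread of each
tune. Their analysis requires equal beta functions at the lens. It does
not determine the two-dimensional footprint or decide whether it folds.

In this article we answer both questions, with and without axial
symmetry. We obtain:

\noindent$\bullet$ an exact expression for the detuning matrix at
arbitrary amplitudes, Eq.~(\ref{eq:hess});

\noindent$\bullet$ its signature on every regular torus, which shows that
there are no twistless tori;

\noindent$\bullet$ the exact footprint of each family of tori, with a
proof that it is covered exactly once.

\noindent
For the symmetric map, the footprint is given by the elementary
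inequalities~(\ref{eq:round}). They sharpen the bound
$\nu_\theta/\nu_r>1/4$ of Ref.~\cite{ZCN} to the optimal
$\nu_\theta/\nu_r>1/\sqrt6$.

Several of our tools are borrowed. Integrability is due to
Suris~\cite{suris}, and the linearization on a hyperelliptic Jacobian
follows the classical Jacobi--Mumford construction~\cite{mumford}. We
repeat both in order to fix signs and real cycles. The detuning formula
is derived by a variation of branch points in the spirit of
Rauch~\cite{rauch}. The closest result in method is that of Dragovi\'c
and Radnovi\'c~\cite{DR}, who related the frequencies of ellipsoidal
billiards to equilibrium measures and proved that they depend injectively
on the caustics. Global twist results are also known for the spherical
pendulum~\cite{horozov}, the periodic Toda lattice~\cite{HK}, and the
stationary cubic Schr\"odinger equation~\cite{GH}, which is the
continuous-time relative of the symmetric map. In the present problem,
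three branch points move under a constraint on their product.
Nondegeneracy then depends on an additional inequality, which we prove
and which can fail outside the range of lattices stated below.

\subsection{Article structure}

Section~\ref{sec:units} introduces the map. Section~\ref{sec:motion}
describes its tori, actions, tunes and detuning, and
Section~\ref{sec:crit} treats the limiting orbits.
Section~\ref{sec:regimes} contains the main results on the twist and the
footprint, which Section~\ref{sec:pert} applies to lattices with errors.
The proofs are given in Appendices~\ref{app:tori}--\ref{app:foot}. None
of them relies on numerical computation.

\section{\label{sec:units}Natural units}

Consider an uncoupled linear insert with phase advance $\pi/2$ in both
planes, followed by a thin round lens with the kick
\[
(\delta\dot x,\delta\dot y)=\frac{k\,(x,y)}{1+\sigma\,(x^2+y^2)/r_m^2},
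\qquad \sigma=\pm1 .
\]
As in Ref.~\cite{ZCN}, we call the two signs the configurations
$[\Gamma_+]$ and $[\Gamma_-]$. The beta functions $\beta_{x,y}$ of the
insert at the lens need not be equal. The positions on successive turns
obey $x_{n+1}+x_{n-1}=\beta_x\,\delta\dot x_n$, and similarly for $y$.
The substitution $(x,y)_n\to(-1)^n(x,y)_n$ reverses the sign of $k$, so we
take $k>0$. Set
\[
a_1=k\,\beta_x,\qquad a_2=k\,\beta_y,\qquad b_k=a_k^2,\qquad
(x,y)=r_m\,(\sqrt{a_1}\,q_1,\sqrt{a_2}\,q_2),
\]
and let $p_k$ be the value of $q_k$ on the next turn. With a prime
denoting one iteration, the map is
\begin{equation}\label{eq:map}
\m:\qquad q_k'=p_k,\qquad p_k'=-q_k+\frac{a_k\,p_k}{w(p)},\qquad
w(q)=1+\sigma\,(a_1q_1^2+a_2q_2^2).
\end{equation}
It preserves $\sum\dd p_k\wedge\dd q_k$, which is a constant multiple of
the physical symplectic form. For $[\Gamma_-]$ we consider the motion
inside the singular ellipse, $w>0$.

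We label the planes so that $a_1\ge a_2$. Unless stated otherwise, the
lattice is of one of two types:
\begin{equation}\label{eq:range}
0<a_2<a_1<2,\qquad\text{or}\qquad a_1=a_2=a>0 .
\end{equation}
The first is an asymmetric lattice with a linearly stable origin. The
second is the map of Ref.~\cite{ZCN}, whose variables are $\sqrt a\,(q,p)$
and whose actions are therefore $a$ times ours. Its regimes are I
($[\Gamma_+]$, $a<2$), II ($[\Gamma_+]$, $a>2$) and III ($[\Gamma_-]$,
$a<2$).

\section{\label{sec:motion}Transverse motion}

\subsection{Invariants}

For an auxiliary variable $E$, put $A(E)=(E-b_1)(E-b_2)$ and
\begin{equation}\label{eq:Uv}
U_q(E)=1+\sigma E\sum_k\frac{a_kq_k^2}{E-b_k},\qquad
v(E)=\frac12+\sigma\sum_k\frac{b_k\,q_kp_k}{E-b_k}.
\end{equation}
The map preserves the monic cubic polynomial
\begin{equation}\label{eq:P}
P(E)=4A\,\left(E\,v^2-U_q\,U_p\right)=(E-E_0)(E-E_1)(E-E_2).
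\end{equation}
Since $P(0)=-4b_1b_2$, its roots satisfy
\begin{equation}\label{eq:prod}
E_0E_1E_2=4\,b_1b_2 ,
\end{equation}
which leaves two independent invariants. With axial symmetry, $b=a^2$ and
\begin{equation}\label{eq:Pround}
P=(E-4)(E-b)^2-4\sigma\,\K_r\,E\,(E-b)-4\,\pt^2E^2,
\end{equation}
where $\K_r$ and $\pt$ are the radial and angular invariants of
Ref.~\cite{ZCN}.

\subsection{Stop points}

The variables separate in the two zeros $\mu_1>\mu_2$ of $U_q$. Their stop
points are roots of the sextic
\[
R(E)=E\,A(E)\,P(E).
\]
For stable motion, the set $K=\{E\in\mathbb R:R(E)\le0\}$ consists of
three {\it bands}. These are separated by two {\it gaps}, $G_1$ on the
right and $G_2$ on the left, and $\mu_i$ oscillates in the closure of
$G_i$. The possible arrangements are listed in Table~\ref{tab:fam}. We
call the corresponding tori {\it regular}.

\begin{table}[h]
\begin{tabular}{l@{\qquad}l@{\qquad}c@{\qquad}c}
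\hline\hline
Family & Order of the roots & $G_1$ & $G_2$\\\hline
$[\Gamma_+]$ box  & $0<E_2<b_2<E_1<b_1<E_0$    & $(E_1,b_1)$ & $(E_2,b_2)$\\
$[\Gamma_+]$ loop & $0<E_2<E_1<b_2\le b_1<E_0$ & $(b_2,b_1)$ & $(E_2,E_1)$\\
$[\Gamma_-]$ box  & $b_2<E_2<b_1<E_1<E_0$      & $(b_1,E_1)$ & $(b_2,E_2)$\\
$[\Gamma_-]$ loop & $b_2\le b_1<E_2<E_1<E_0$   & $(E_2,E_1)$ & $(b_2,b_1)$\\
\hline\hline
\end{tabular}
\caption{\label{tab:fam}Families of regular tori. Every triple of roots
with the given order and with the product~(\ref{eq:prod}) occurs.}
\end{table}

A {\it box} torus continues the uncoupled betatron oscillations. The
{\it loop} tori circulate around the axis and come in mirror pairs, one
for each sense of rotation. For $[\Gamma_-]$ they exist exactly when
$a_1^2<2a_2$. Up to a set of measure zero, regular tori fill the whole
phase space for $[\Gamma_+]$. For $[\Gamma_-]$ they fill, in the same
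sense, all components of level sets that do not reach the singular
ellipse. With axial symmetry only the loop family remains, and it
consists of all stable tori with $\pt\neq0$ and $J_r>0$.

\subsection{Action-angle variables}

Let $Q(E)=(E-c_1)(E-c_2)$ be determined by the two linear conditions
\begin{equation}\label{eq:Q}
\int_{G_i}\frac{Q\,\dd E}{\sqrt{|R|}}=0,\qquad i=1,2,
\end{equation}
so that $c_i\in G_i$. Then $\dd\omega=|Q|\,\dd E/(\pi\sqrt{|R|})$ is the
equilibrium measure of $K$, that is, the distribution of a unit charge
that minimizes the logarithmic energy~\cite{simon}. Define
\begin{equation}\label{eq:Jnu}
J_i=\frac1{2\pi}\int_{G_i}\sqrt{\frac{P}{E^3A}}\;\dd E,\qquad
\nu_i=\frac14\,\omega\bigl([c_i,\infty)\bigr).
\end{equation}
Thus $4\nu_i$ is the charge to the right of the $i$-th gap, and the pair
$(\nu_1,\nu_2)$ lies in the triangle
\[
\Delta:\qquad 0<\nu_1<\nu_2<1/4 .
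\]
Appendix~\ref{app:tori} shows that these quantities give the actions and
the tunes.

\noindent$\bullet$ On a box torus, $(J_x,J_y)=(J_1,J_2)$ and
$(\nu_x,\nu_y)=(\nu_1,\nu_2)$.

\noindent$\bullet$ On a loop torus, let $G_i=(b_2,b_1)$ and
$G_l=(E_2,E_1)$. Then
\begin{equation}\label{eq:loop}
J_\theta=J_i,\qquad \nu_\theta=\nu_i,\qquad J_r=J_l/2,\qquad
\nu_r=2\,\nu_l ,
\end{equation}
where $\nu_\theta$ is measured in the direction of circulation.

\noindent
With axial symmetry the formulas hold as limits, in which the gap
$(b_2,b_1)$ and the zero of $Q$ inside it shrink to the point $b$.

\subsection{Detuning matrix}

Let $\delta$ and $\td$ be any two variations of the torus in a fixed
lattice. In Appendix~\ref{app:twist} we derive
\begin{equation}\label{eq:hess}
\sum_{i=1}^2\delta\nu_i\;\td J_i=\frac{\sigma}{16\pi}\sum_{j=0}^2
\frac1{f_j}\,\frac{\delta E_j}{E_j}\,\frac{\td E_j}{E_j},\qquad
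f_j=\frac{A(E_j)}{Q(E_j)} .
\end{equation}
The left side is the bilinear form of the {\it detuning matrix}
$\pd\nu/\pd J$, and it is unchanged by the rescaling~(\ref{eq:loop}). On
the right side, $\sum\delta E_j/E_j=0$ by Eq.~(\ref{eq:prod}).
Eliminating $\delta E_0$ gives
\begin{equation}\label{eq:det}
\det\frac{\pd\nu}{\pd J}\;
\left(\det\frac{\pd(J_1,J_2)}{\pd(\ln E_1,\ln E_2)}\right)^{2}
=\frac{1}{(16\pi)^2}\,\frac{f_0+f_1+f_2}{f_0\,f_1\,f_2}.
\end{equation}
The existence of twistless tori is therefore decided by the single number
$f_0+f_1+f_2$.

\section{\label{sec:crit}Critical cases}

At a finite boundary point of a family, either a band collapses or a gap
closes. If the right band collapses, then $\nu_1=0$. If the middle one
does, then $\nu_1=\nu_2$. We write $\Lambda$ for the union of these two
closed sides of $\Delta$. In the limit of large amplitudes for
$[\Gamma_+]$, we have $E_0\to\infty$, and the tunes tend to the corner
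$(1/4,1/4)$ of $\Lambda$.

When a gap closes at a point, the torus shrinks to an invariant curve.
The set $K$ then has at most two bands, the tunes~(\ref{eq:Jnu}) become
elliptic integrals, and $c_i$ is the point where the gap closed. This
produces three arcs in the tune plane.

\noindent$\bullet$ Arc $X$ (horizontal motion): $E_2=b_2$, $E_1=t$, and
\[
K=[0,\min(t,b_1)]\cup[\max(t,b_1),\,4b_1/t].
\]
Here $t$ runs from $b_1$ to $b_2$ for $[\Gamma_+]$, and from $b_1$ to
$2a_1$ for $[\Gamma_-]$.

\noindent$\bullet$ Arc $Y$ (vertical motion): $E_1=b_1$, $E_2=t$, and
\[
K=[0,\min(t,b_2)]\cup[\max(t,b_2),\,4b_2/t].
\]
Here $t$ runs from $b_2$ to $0$ for $[\Gamma_+]$, and from $b_2$ to
$\min(b_1,4b_2/b_1)$ for $[\Gamma_-]$.

\noindent$\bullet$ Arc $C$ ($J_r=0$): $E_1=E_2=t$, and
\[
K=[0,b_2]\cup[b_1,\,4b_1b_2/t^2].
\]
Here $t$ runs from $0$ to $\min(b_2,2a_2)$ for $[\Gamma_+]$, and from
$b_1$ to $(4b_1b_2)^{1/3}$ for $[\Gamma_-]$.

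The arcs $X$ and $Y$ start at the linear working point,
$2\cos2\pi\nu_k=a_k$, and end on $\Lambda$. Both ends of $C$ lie on
$\Lambda$.

\section{\label{sec:regimes}Regimes of motion}

\subsection{Twist}

The first main result, proved in Appendix~\ref{app:twist}, is the
following.

\medskip\noindent
{\it For every lattice~(\ref{eq:range}), the detuning matrix is
nondegenerate on every regular torus. On box tori it is positive definite
for $[\Gamma_+]$ and negative definite for $[\Gamma_-]$. On loop tori it
has one positive and one negative eigenvalue. In particular,
$\det\pd(\nu_r,\nu_\theta)/\pd(J_r,J_\theta)<0$ throughout regimes
{\rm I, II} and {\rm III} of the axially symmetric map.}

\medskip
The statement includes regime II, where the individual tunes are not
monotonic functions of the actions~\cite{ZCN}. The condition $a_1<2$
cannot be dropped for asymmetric lattices. For $a_1>2$ further families
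appear, and we show that some of them do contain twistless tori.

\subsection{Tune footprint}

Nondegeneracy excludes folds, but it does not prevent two distant tori
from having the same tunes. The second main result, proved in
Appendix~\ref{app:foot}, rules this out within each family.

\medskip\noindent
{\it For every lattice~(\ref{eq:range}) and every nonempty family, the
map $(E_1,E_2)\mapsto(\nu_1,\nu_2)$ is a diffeomorphism onto the interior
of a Jordan curve. For the box family, this curve consists of $X\cup Y$
and the part of $\Lambda$ between its ends. For the loop family, it
consists of $C$ and the part of $\Lambda$ between its ends.}

\medskip
Hence the two tunes determine a box torus uniquely, and a loop torus up
to its sense of rotation. A resonance occurs on a regular torus of a
family if and only if its line meets the corresponding domain.

\subsection{Axially symmetric map}

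For $a_1=a_2$, the set $K$ on the arc $C$ is the single interval
$[0,E_0]$, where $E_0=4b^2/t^2$. Its equilibrium measure is the arcsine
law, $\omega([E,E_0])=(2/\pi)\arccos\sqrt{E/E_0}$. Therefore
$\cos^22\pi\nu_\theta=b/E_0$ and $\cos^2\pi\nu_r=t/E_0$. Eliminating $t$
gives the equation of $C$:
\[
a\cos^2\pi\nu_r=2\cos^32\pi\nu_\theta .
\]
The footprint is the part of $\Delta$ that this curve separates from the
side $\nu_2=1/4$. We obtain one description for all three regimes.

\medskip\noindent
{\it The stable tori with $\pt>0$ and $J_r>0$ correspond one-to-one to
the pairs $0<\nu_r<1/2$, $0<\nu_\theta<1/4$ that satisfy}
\begin{equation}\label{eq:round}
\sigma\,(\nu_r-2\nu_\theta)>0,\qquad
\sigma\,\bigl(a\cos^2\pi\nu_r-2\cos^32\pi\nu_\theta\bigr)>0 .
\end{equation}

\medskip
For $[\Gamma_-]$, the end $\nu_r=0$ of $C$ has
$\cos^32\pi\nu_\theta=a/2$. This agrees with the critical angular tune
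found in Ref.~\cite{ZCN}.

For $[\Gamma_+]$ with $a\le2$, put $\ell(\phi)=-\ln\cos\phi$. Then
Eq.~(\ref{eq:round}) gives $2\,\ell(\pi\nu_r)<3\,\ell(2\pi\nu_\theta)$ and
$\pi\nu_r>2\pi\nu_\theta$. Since $\ell(\phi)/\phi^2$ increases on
$(0,\pi/2)$, it follows that $(\nu_r/2\nu_\theta)^2<3/2$, that is,
\[
\frac1{\sqrt6}<\frac{\nu_\theta}{\nu_r}<\frac12 .
\]
Both constants are optimal. The lower one is approached along $C$ at
$a=2$ as the tunes tend to zero. In particular, the resonances
$\nu_r=3\nu_\theta$ and $2\nu_r=5\nu_\theta$, which the earlier bound
allowed, never occur on these tori.

\section{\label{sec:pert}Lattices with errors}

Let $\m_\varepsilon$ be a real-analytic family of exact symplectic maps
with $\m_0=\m$. It may describe errors in the phase advances or in the
lens profile, and it need not have any symmetry. Fix a closed ball of
actions inside one family of regular tori.

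The KAM theorem~\cite{poschel,KP} requires $\det\pd\nu/\pd J\neq0$ on the
ball. It concludes that the fraction of this region not covered by
invariant tori of $\m_\varepsilon$ tends to zero with $\varepsilon$. By
Section~\ref{sec:regimes}, its hypothesis holds for every such ball.

A stronger conclusion holds for box tori. The Nekhoroshev theorem for
analytic maps with $d$ degrees of freedom and a positive definite
detuning matrix~\cite[Theorem 2.1]{GV} confines the actions of
{\it every} orbit starting in the ball, with exponent $1/(2d+2)$. The
negative definite case reduces to it by reversing the angles. For $d=2$
and small $\varepsilon>0$, we obtain constants $C_{1,2,3}>0$ such that
\[
|\{J\}_n-\{J\}_0|<C_1\,\varepsilon^{1/6}\qquad\text{for}\qquad
0\le n\le C_2\exp\bigl(C_3\,\varepsilon^{-1/6}\bigr).
\]
No regular torus of the axially symmetric map satisfies this convexity
hypothesis. With unequal beta functions, the whole box family does.

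\section{Summary}

We have found the exact tune footprint of the McMillan lens and proved
that each family of tori covers its footprint once, without folds. This
holds in all regimes of the axially symmetric map and for all asymmetric
lattices with a stable origin. The ratio of the beta functions emerges as
a useful design parameter: moving it away from one keeps the map
integrable and creates a family of tori with definite detuning. We have
not classified the twistless tori of asymmetric lattices with $a_1>2$,
nor have we estimated the constants in Section~\ref{sec:pert}.

\appendix

\section{\label{app:tori}Parametrization of the tori}

Until step (7.) we take $a_1>a_2$, with no upper bound on $a_1$. Call a
monic cubic $P$ with $P(0)=-4b_1b_2$ {\it admissible} if $R$ has six
distinct nonnegative roots and
\[
[\Gamma_+]:\;\; G_2\subset(0,b_2),\;\; G_1\subset(b_2,b_1);\qquad\qquad
[\Gamma_-]:\;\; G_2\subset(b_2,b_1),\;\; G_1\subset(b_1,\infty).
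\]
All rows of Table~\ref{tab:fam} are admissible. We write $\sqrt R$ for
the branch on $\mathbb C\setminus K$ that behaves as $E^3$ at infinity.
On $G_i$ it has the sign $(-1)^i$, while $A$ and $P$ have the sign
$\sigma(-1)^i$.

\step{1} {\it Invariance of $P$.} Substituting
$p_k'+q_k=a_kp_k/w(p)$ into Eq.~(\ref{eq:Uv}) gives
\begin{equation}\label{eq:lax}
v'+v=\frac{U_p}{w(p)},\qquad U_{p'}-U_q=\frac{E}{w(p)}\,(v'-v).
\end{equation}
Hence $E\,(v'^2-v^2)=U_p\,(U_{p'}-U_q)$, so $Ev^2-U_qU_p$ is invariant.
The double poles of this function at $E=b_k$ cancel. It equals $-1$ at
$E=0$ and grows as $E/4$. This proves Eqs.~(\ref{eq:P})
and~(\ref{eq:prod}).

\step{2} {\it Reconstruction of the tori.} Let $P$ be admissible. Let
$\gamma_i$ be the real oval of the genus-two curve $z^2=R(E)$ that lies
over $\overline{G_i}$, oriented so that $E$ increases where $z=\sqrt R$.
Given points $\xi_i=(\mu_i,z_i)\in\gamma_i$, let $B$ be the monic
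quadratic with $\mu_iB(\mu_i)=z_i$, and put
\[
u=b_1b_2\prod_i(1-E/\mu_i),\qquad \tilde u=\frac{EB^2-AP}{4u}.
\]
Then $\tilde u$ is a polynomial of degree at most two with
$\tilde u(0)=b_1b_2$. Thus $u/A$, $\tilde u/A$ and $B/2A$ have the form of
$U_q$, $U_p$ and $v$. Their residues define $q_k^2$, $p_k^2$ and $q_kp_k$
as analytic functions on $\gamma_1\times\gamma_2$.

These values come from a real point. The location of the gaps gives
$q_k^2\ge0$, with strict inequality on a dense set. The identity
$4u\tilde u=EB^2-AP$ at $E=b_k$ gives $q_k^2\,p_k^2=(q_kp_k)^2$, and
therefore $p_k^2\ge0$. The three quantities never vanish together, since
otherwise $AP$ would have a double root. So they determine $(q_k,p_k)$
analytically up to a sign.

We obtain a compact surface $\mathcal T$ that covers
$\gamma_1\times\gamma_2$ four times. Its deck transformations are the
reflections $(q_k,p_k)\to-(q_k,p_k)$. The construction is analytic in $P$
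and has an analytic inverse, so the two invariants are independent on
$\mathcal T$.

Inside the bands $AP<0$, and hence $u\tilde u>0$. The sign of $u$
alternates from band to band, so the sign of $\tilde u$ does too. Thus
$\tilde u$ has one zero $\mu_i'$ in each $\overline{G_i}$. It follows that
$w(p)=b_1b_2/(\mu_1'\mu_2')>0$ and that $\m$ preserves $\mathcal T$.

\step{3} {\it Completeness of Table~\ref{tab:fam}.} Take a point with
$w(q)>0$. Outside a set of measure zero, $q_1q_2\ne0$, $v(\mu_i)\ne0$, and
$R$ has simple roots. Since $P(\mu_i)=4A(\mu_i)\,\mu_i\,v^2(\mu_i)$, the
signs of $P$ and $A$ agree at $\mu_i$.

For $[\Gamma_+]$, the residues of $U_q$ are positive, so
$0<\mu_2<b_2<\mu_1<b_1$. Together with $P(0)<0$, this gives
$0<E_2<\mu_2<E_1<\mu_1<E_0$. By Eq.~(\ref{eq:prod}), $E_0>4$. If $a_1<2$,
then $E_0>b_1$, and we are in one of the first two rows.

For $[\Gamma_-]$, the residues are negative, so $b_2<\mu_2<b_1<\mu_1$ and
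$P(\mu_2)<0<P(\mu_1)$. If $P$ has a root above $\mu_1$, then
$\mu_2<E_2<\mu_1<E_1<E_0$, and we are in one of the last two rows.
Otherwise, the formulas of step (2.) let us send $\mu_1$ to infinity
within the level set. Then $w=b_1b_2/(\mu_1\mu_2)\to0$, so this component
reaches the singular ellipse.

\step{4} {\it Actions and angles.} Since
$q_k^2\propto\prod_i(1-b_k/\mu_i)$ and $v(\mu_i)=P(\mu_i)/2z_i$, we have
\[
\sum_kp_k\,\dd q_k
=\sum_i\frac{\dd\mu_i}{2\mu_i}\sum_k\frac{b_k\,q_kp_k}{\mu_i-b_k}
=\frac\sigma4\sum_i\left(\frac{P(\mu_i)}{z_i}-1\right)
\frac{\dd\mu_i}{\mu_i}.
\]
This form is closed on $\mathcal T$, and its period over $\gamma_i$ is
$\pi J_i$. A variation of the invariants has the form $\delta P=E\,S(E)$
with $\deg S\le1$. It changes the differential
$\sigma P\,\dd E/(4Ez)$ by the holomorphic differential
$\sigma S\,\dd E/(8z)$. In particular,
\begin{equation}\label{eq:dJ}
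\delta J_i=\frac{\sigma}{4\pi}\int_{G_i}\frac{S\,\dd E}{\sqrt R}.
\end{equation}
If both $\delta J_i$ vanish, then $S$ has a zero in each gap, so $S=0$.
Thus $J_1,J_2$ are local coordinates on the set of tori.

Let $\eta_i=S_i\,\dd E/z$, with $\deg S_i\le1$, be normalized by
$\oint_{\gamma_l}\eta_i=\delta_{il}$. Using
$\int\sum p_k\,\dd q_k$ as a generating function, we find that the angle
conjugate to $J_i/2$ is $2\pi\varphi_i$, where
$\varphi_i=\int^{\xi_1}\eta_i+\int^{\xi_2}\eta_i$.

\step{5} {\it Phase advance.} Let $O=(0,0)$, let $\infty_\pm$ be the points
where $z\sim\pm E^3$, and let a bar denote $z\to-z$. We have
\[
(z-EB)(z+EB)=-4E\,u\,\tilde u ,
\]
and $B'(\mu_i')=-B(\mu_i')$ by Eq.~(\ref{eq:lax}). So the function $z-EB$
has zeros at $O,\xi_1,\xi_2,\bar\xi_1',\bar\xi_2'$, a triple pole at
$\infty_-$, and a double pole at $\infty_+$. Every divisor $\xi+\bar\xi$
is equivalent to $\infty_++\infty_-$. Hence
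$\xi_1'+\xi_2'-\xi_1-\xi_2$ is equivalent to $O-\infty_-$. The real
vectors of the period lattice are the integer ones, so Abel's theorem
gives
\[
\varphi_i'-\varphi_i=\int_{\infty_-}^{O}\eta_i
=-\int_{-\infty}^0\frac{S_i\,\dd E}{\sqrt R}\pmod 1 .
\]

To evaluate this integral, let $\Theta(E)=\int Q\,\dd E/\sqrt R$ in the
upper half-plane, with the integration starting at the largest root of
$R$. Up to a real constant, $\Theta(E)=\int\ln(E-s)\,\dd\omega(s)$. On the
real axis, $\operatorname{Re}\Theta$ vanishes on $K$ and is positive
elsewhere, while $\operatorname{Im}\Theta=\pi\,\omega([E,\infty))$. The
latter equals $\pi$ for $E<0$, $4\pi\nu_l$ on $G_l$, and $0$ to the right
of $K$.

The function $\Theta S_i/\sqrt R$ is $O(|E|^{-2}\ln|E|)$ at infinity, so
its integral along the upper side of the real axis vanishes. It is real
on the bands. Taking the imaginary part, we get
\[
\pi\int_{-\infty}^0\frac{S_i\,\dd E}{\sqrt R}
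+\sum_l4\pi\nu_l\,\frac{\delta_{il}}2=0 .
\]
Therefore $\varphi_i'=\varphi_i+2\nu_i$.

\step{6} {\it Basic cycles.} A turn around $\gamma_i$ reflects the $k$-th
plane exactly when $b_k$ is an endpoint of $G_i$. In the box case,
$\mathcal T$ is therefore one torus with basic cycles $2\gamma_1$ and
$2\gamma_2$. In the loop case, it is a mirror pair of tori with basic
cycles $2\gamma_i$ and $\gamma_l$, where $G_i=(b_2,b_1)$. This gives the
actions stated in Section~\ref{sec:motion}.

It also gives the stated tunes, provided that $\m$ is the continuous lift
of the translation by $(2\nu_1,2\nu_2)$. The two can differ only by a deck
transformation, which depends continuously on $(\ln b_k,\ln E_j)$. These
parameters range over a convex set for each row of Table~\ref{tab:fam}.
So it suffices to check one limit in each row.

For box tori, take $a_1<2$ and let $E_k\to b_k$, $E_0\to4$. The torus
shrinks to the origin, and its tunes tend to $\arccos(a_k/2)/2\pi$. So do
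the $\nu_k$, because $\omega$ tends to the arcsine law on $[0,4]$. A
reflection would add $1/2$ to a tune, and is thus excluded. Loop tori are
checked in the next step.

\step{7} {\it Axial symmetry.} For $a_1=a_2$, Eq.~(\ref{eq:Pround})
follows from $|q|^2|p|^2=(q\cdot p)^2+(\pt/a)^2$ and
$\K_r=a\,(|q|^2+|p|^2-a\,q\cdot p)+\sigma b\,(q\cdot p)^2$. The function
$U_q$ has the single zero $\mu=b/(1+\sigma r^2)$, where $r^2=a|q|^2$, and
$P(\mu)=4\mu(\mu-b)^2v^2(\mu)$. Hence the radius oscillates between two
simple stop points, with $\pt\neq0$, exactly when the roots are ordered as
in a loop row. Conversely, these orderings give $P(b)<0$, so they
correspond to real values of $\K_r$ and $\pt$.

On such a torus, $\K_r$ and $\pt^2$ are independent. The coefficients of
$P$ are polynomials in $q,p,a_1,a_2$. By the implicit function theorem,
the torus continues analytically to a loop torus with $a_1>a_2$, together
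with its actions and tunes. The cycles $2\gamma_i$ and $\gamma_l$ tend to
a rigid rotation and to a radial oscillation at fixed polar angle,
respectively. Thus Eqs.~(\ref{eq:Jnu})--(\ref{eq:det}) pass to the limit
once they are established for $a_1>a_2$.

Finally, conservation of $\pt$ prevents $\m$ from exchanging the two
mirror tori. For $\pt>0$, each iteration increases the polar angle by an
amount in $(0,\pi)$, so $0<\nu_\theta<1/2$. This excludes the remaining
possibility $\nu_\theta=\nu_i+1/2$ and completes step (6.).

\section{\label{app:twist}Detuning matrix and its signature}

\step{1} {\it Derivation of Eq.~(\ref{eq:hess}).} Let $P$ be admissible,
write $\td P=E\tilde S$, and consider the function
$F=\delta\Theta\,\tilde S/\sqrt R$ in the upper half-plane. The variation
$\delta\Theta$ is bounded at infinity, so $F=O(E^{-2})$. On the real axis,
$\delta\Theta$ is imaginary on the bands, has imaginary part
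$4\pi\,\delta\nu_i$ on $G_i$, and is real elsewhere. Hence
$\operatorname{Im}F$ vanishes outside the gaps.

Near a root $e$ of $R$, the difference $\Theta(E)-\Theta(e)$ is
$\sqrt{E-e}$ times a function analytic in $E$ and in the parameters.
Therefore $\delta\Theta=-\delta e\,Q/\sqrt R+O(1)$. At the fixed roots
$0,b_1,b_2$, the function $F$ is integrable. At $E_j$ we have
\[
F=\frac{\rho_j}{E-E_j}+O\bigl(|E-E_j|^{-1/2}\bigr),\qquad
\rho_j=-\delta E_j\,\frac{Q(E_j)\,\tilde S(E_j)}{E_j\,A(E_j)\,\pd_EP(E_j)}
=\frac1{f_j}\,\frac{\delta E_j}{E_j}\,\frac{\td E_j}{E_j},
\]
where we used $E_j\tilde S(E_j)=-\pd_EP(E_j)\,\td E_j$.

Integrate $F$ along the real axis, passing above each $E_j$ on a small
semicircle. The integral is zero, and its imaginary part gives
\[
4\pi\sum_i\delta\nu_i\int_{G_i}\frac{\tilde S\,\dd E}{\sqrt R}
-\pi\sum_j\rho_j=0 .
\]
By Eq.~(\ref{eq:dJ}), this is Eq.~(\ref{eq:hess}).

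\step{2} {\it Box tori.} Here $b_i$ is an endpoint of the gap that
contains $c_i$, and no $E_j$ lies between $b_i$ and $c_i$. So every factor
in $f_j=\prod_i(E_j-b_i)/(E_j-c_i)$ is positive. The
form~(\ref{eq:hess}) is therefore definite, with the sign of $\sigma$.

\step{3} {\it Loop tori.} Denote the zeros of $Q$ by
$c_\theta\in[b_2,b_1]$ and $c_r\in(E_2,E_1)$. Since $E_0$ exceeds
$b_1,b_2,c_\theta,c_r$, we have $f_0>0$. Let $e_n$ be the endpoint of
$[E_2,E_1]$ nearer to $[b_2,b_1]$, and $e_f$ the farther one. On
$[E_2,E_1]$, define the positive functions
\[
g=\frac{A(E)}{|E-c_\theta|},\qquad h=\sqrt{\frac{A(E)}{E\,(E_0-E)}} .
\]
The numbers $f_1,f_2$ are, in some order,
\[
-\frac{g(e_n)}{|e_n-c_r|}\qquad\text{and}\qquad\frac{g(e_f)}{|e_f-c_r|}.
\]
In particular, $f_0f_1f_2<0$. We now show that $f_1+f_2>0$.

Both $g$ and $h$ increase strictly as $E$ moves from $e_n$ to $e_f$. For
$g$, let $s$ be the distance from $E$ to $[b_2,b_1]$. Then
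$g=(s+b_1-b_2)\,s/(s+s_0)$ with a constant $s_0\ge0$. For $h$ and
$[\Gamma_+]$, the factors $(b_2-E)/E$ and $(b_1-E)/(E_0-E)$ of $h^2$
decrease with $E$, and $e_f=E_2$. For $h$ and $[\Gamma_-]$, the factors
$(E-b_2)/E$ and $(E-b_1)/(E_0-E)$ increase with $E$, and $e_f=E_1$.

Put $\dd\lambda=\dd E/\sqrt{(E-E_2)(E_1-E)}$. Equation~(\ref{eq:Q}) says
that $c_r$ is the mean of $E$ with respect to the weight
$(h/g)\,\dd\lambda$. Consequently,
\[
\frac{|e_f-c_r|}{|e_n-c_r|}
=\frac{\int|e_f-E|\,(h/g)\,\dd\lambda}{\int|e_n-E|\,(h/g)\,\dd\lambda}
<\frac{g(e_f)}{g(e_n)}\;
\frac{\int|e_f-E|\,h\,\dd\lambda}{\int|e_n-E|\,h\,\dd\lambda}
\le\frac{g(e_f)}{g(e_n)} .
\]
The first inequality uses $g(e_n)\le g\le g(e_f)$. The second holds
because $\lambda$ is symmetric about the midpoint and $h$ is larger on the
side of $e_f$. This proves $f_1+f_2>0$. By Eq.~(\ref{eq:det}), the
determinant of the symmetric detuning matrix is negative. The argument
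applies without change when $b_1=b_2$.

\step{4} {\it Twistless tori outside the range~(\ref{eq:range}).} For
$[\Gamma_+]$ with $2a_1<a_2^2<a_1^2$, the ordering
$0<E_2<E_1<b_2<E_0<b_1$ is admissible. Let both gaps close, so that
$E_0\to b_2$ and $E_{1,2}\to t=2a_1$. In a small gap of half-width $d$,
where Eq.~(\ref{eq:Q}) has a smooth weight $W$ relative to the arcsine
law, the zero of $Q$ is displaced from the midpoint by
$\tfrac12d^2\,\pd_E\ln W+o(d^2)$. Hence $f_0\to-2\,(b_1-b_2)/(b_2-t)$.

Near $t$, the limiting functions are $W=[E\,(b_1-E)]^{-1/2}$ and
$g=b_1-E$. So $f_1+f_2\to-2\,\pd_Eg-g\,\pd_E\ln W=1+b_1/2t$, and
\[
f_0+f_1+f_2\;\to\;1+\frac{a_1}4-2\,\frac{a_1^2-a_2^2}{a_2^2-2a_1}.
\]
The limit is positive for $a_2$ close to $a_1$ and negative for $a_2^2$
close to $2a_1$. The set of parameters $(\ln b_k,\ln E_j)$ with this
ordering is convex. Therefore $f_0+f_1+f_2$ vanishes for some admissible
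$P$, and by Eq.~(\ref{eq:det}) the corresponding tori are twistless.

\section{\label{app:foot}Tune footprint}

Fix a lattice and a family. In the coordinates $(\ln E_1,\ln E_2)$, the
family is an open convex polygon $\mathcal D$. It is bounded for
$[\Gamma_-]$. For $[\Gamma_+]$ we add one point at infinity. In both cases
$\overline{\mathcal D}$ is a closed topological disk. By
Appendix~\ref{app:twist}, the map $\nu:\mathcal D\to\Delta$ is a local
diffeomorphism, so its Jacobian has constant sign. We use standard
properties of logarithmic capacity and harmonic measure~\cite{ransford}.

\step{1} {\it Extension to the boundary.} Suppose that the endpoints of
the bands converge, with at least one band of positive limiting length.
Then the capacities converge, by approximation from inside and from
outside and because finite sets are polar. Lower semicontinuity of the
energy and uniqueness of its minimizer imply weak convergence of $\omega$.
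The limit has no atoms, so the distribution functions converge uniformly.

At the point at infinity, $E_0\to\infty$ while the other endpoints stay
bounded. Then $K/E_0\to[0,1]$ and $\nu\to(1/4,1/4)$. Thus $\nu$ extends
continuously to $\overline{\mathcal D}$.

By Table~\ref{tab:fam}, the edges on which a gap closes form a connected
part of $\pd\mathcal D$. Its image is $Z=X\cup Y$ for a box family and
$Z=C$ for a loop family. Except for its ends, $Z$ lies in $\Delta$. On
every other edge the right or the middle band collapses, so the rest of
$\pd\mathcal D$ is mapped into $\Lambda$.

\step{2} {\it Each arc is simple.} Let $K$ consist of two intervals. By
the maximum principle for harmonic measure, enlarging one of them
strictly decreases the charge on the other. Along each of $X$, $Y$ and
$C$, the right interval varies monotonically by inclusion. The left one
is either fixed or varies in the opposite sense. So the charge of the
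right interval is strictly monotonic. This charge is $4\nu_1$ on $X$,
$4\nu_2$ on $Y$, and $4\nu_\theta$ on $C$. For $b_1=b_2$, the same
conclusion follows from the arcsine law.

\step{3} {\it The arcs $X$ and $Y$ do not cross.} At an interior point of
either arc, $K$ has one open gap $G$ and contains $b_1$ and $b_2$. Let
$\Theta$ be the function of Appendix~\ref{app:tori} for this set, and put
\[
\Psi=\frac{1+\cosh\Theta}{2}.
\]
The boundary values of $\Theta$ show that $\Psi$ is real on
$\mathbb R\setminus G$ and has a positive imaginary part on the upper side
of $G$. Moreover, $\Psi(0)=0$, $\Psi(b_i)=\cos^22\pi\nu_i$, and
$\Psi=O(E)$ at infinity. By Schwarz reflection, $\Psi/E$ is bounded and
analytic outside $\overline G$. Cauchy's formula gives
\[
\frac{\cos^22\pi\nu_1}{b_1}-\frac{\cos^22\pi\nu_2}{b_2}
=\frac{b_1-b_2}{\pi}\int_G
\frac{\operatorname{Im}\Psi(E+i0)}{E\,(E-b_1)(E-b_2)}\,\dd E .
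\]
The right side is negative if $G\subset(b_2,b_1)$, and positive if $G$ is
disjoint from this interval. For $[\Gamma_+]$, the first case occurs on
$X$ and the second on $Y$. For $[\Gamma_-]$, the roles are exchanged. The
left side vanishes at the linear working point. Hence $X$ and $Y$ have no
other common point in $\Delta$. In every case, $Z$ and the part of
$\Lambda$ between its ends form a Jordan curve. Its interior $\Omega$ lies
in $\Delta$, because $\Delta$ is convex.

\step{4} {\it Counting preimages.} The loop $\nu(\pd\mathcal D)$ traverses
$Z$ once and returns inside $\Lambda$. Since $\Lambda$ is an arc, the
return path can be deformed within $\Lambda$ to the direct one. So the
winding number about a point of $\Delta\setminus Z$ is $\pm1$ if the point
lies in $\Omega$, and $0$ otherwise.

The Jacobian has constant sign, so the absolute value of the winding
number equals the number of preimages. Each point of $\Omega$ thus has
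exactly one preimage, and no point of $\Delta\setminus\overline\Omega$ has
any. Finally, no point of $\mathcal D$ is mapped to $Z$. Otherwise, since
$\nu$ is an open map, its image would meet
$\Delta\setminus\overline\Omega$. Therefore $\nu$ is a diffeomorphism of
$\mathcal D$ onto $\Omega$.

\begin{thebibliography}{99}

\bibitem{mcmillan} E.~M. McMillan, A problem in the stability of periodic
systems, in {\it Topics in Modern Physics: A Tribute to E.~U. Condon}
(Colorado Associated University Press, Boulder, 1971), pp.~219--244.

\bibitem{mclachlan} R.~I. McLachlan, Integrable four-dimensional
symplectic maps of standard type, Phys. Lett. A {\bf 177}, 211 (1993).

\bibitem{danilov} V.~V. Danilov and E.~A. Perevedentsev, Two examples of
integrable systems with round colliding beams, in {\it Proceedings of the
1997 Particle Accelerator Conference}.

\bibitem{suris} Yu.~B. Suris, A discrete-time Garnier system, Phys. Lett.
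A {\bf 189}, 281 (1994).

\bibitem{cathey} B.~Cathey, G.~Stancari, A.~Valishev, and T.~Zolkin,
Calculations of detuning with amplitude for the McMillan electron lens in
the Fermilab Integrable Optics Test Accelerator (IOTA), JINST {\bf 16},
P03041 (2021).

\bibitem{mitchell} C.~E. Mitchell, R.~D. Ryne, K.~Hwang, S.~Nagaitsev, and
T.~Zolkin, Extracting dynamical frequencies from invariants of motion in
finite-dimensional nonlinear integrable systems, arXiv:2106.02625 (2021).

\bibitem{ZCN} T.~Zolkin, B.~Cathey, and S.~Nagaitsev, Dynamics of McMillan
mappings II. Axially symmetric map, Nonlinear Dyn. {\bf 113}, 20253
(2025); arXiv:2405.05657.

\bibitem{mumford} D.~Mumford, {\it Tata Lectures on Theta II}
(Birkh\"auser, Boston, 1984).

\bibitem{rauch} H.~E. Rauch, Weierstrass points, branch points, and moduli
of Riemann surfaces, Commun. Pure Appl. Math. {\bf 12}, 543 (1959).

\bibitem{DR} V.~Dragovi\'c and M.~Radnovi\'c, Periodic ellipsoidal
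billiard trajectories and extremal polynomials, Commun. Math. Phys.
{\bf 372}, 183 (2019); see also arXiv:2111.10000.

\bibitem{horozov} E.~Horozov, Perturbations of the spherical pendulum and
Abelian integrals, J. Reine Angew. Math. {\bf 408}, 114 (1990).

\bibitem{HK} A.~Henrici and T.~Kappeler, Nekhoroshev theorem for the
periodic Toda lattice, arXiv:0812.4912 (2008).

\bibitem{GH} T.~Gallay and M.~Haragus, Orbital stability of periodic waves
for the nonlinear Schr\"odinger equation, J. Dyn. Differ. Equ. {\bf 19},
825 (2007).

\bibitem{simon} B.~Simon, {\it Szeg\H{o}'s Theorem and Its Descendants}
(Princeton University Press, Princeton, 2011), Chap.~5.

\bibitem{poschel} J.~P\"oschel, Integrability of Hamiltonian systems on
Cantor sets, Commun. Pure Appl. Math. {\bf 35}, 653 (1982).

\bibitem{KP} S.~Kuksin and J.~P\"oschel, On the inclusion of analytic
symplectic maps in analytic Hamiltonian flows and its applications, in
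{\it Seminar on Dynamical Systems} (Birkh\"auser, Basel, 1994).

\bibitem{GV} V.~Gelfreich and A.~Vieiro, Nekhoroshev theory and discrete
averaging, arXiv:2411.02190 (2024).

\bibitem{ransford} T.~Ransford, {\it Potential Theory in the Complex
Plane} (Cambridge University Press, Cambridge, 1995).

\end{thebibliography}

\end{document}
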